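\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\Lp}{\mathbb L}
\newcommand{\oN}{\overline{\mathbb N}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\oX}{\overline X}
\newcommand{\oC}{\overline C}
\newcommand{\J}{\mathrm J_1}
\newcommand{\oJ}{\overline{\mathrm J}_1}
\newcommand{\ud}{\mathrm d}
\newcommand{\e}{\mathrm e}
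\newcommand{\p}{\mathrm p}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Stability of BSDEs with general limits]{Stability of backward stochastic differential equations:\\ the case of a general limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a stability theorem for Lipschitz backward stochastic differential equations with jumps whose filtrations vary along the sequence. The limit filtration need not be quasi-left-continuous, and the limit driver need not have the predictable representation property. The integrator of the generator may jump in the limit up to the threshold for well-posedness, the integrated Lipschitz coefficient may be unbounded, and the horizon may be infinite. Two structural conditions remain, and we show that they are necessary as well as sufficient. The result contains the stability theorem of Papapantoleon, Possama\"i and Saplaouras.
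\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the continuity of the solution of a backward stochastic differential equation with jumps (BSDE) as a function of its data. The data $\mathscr D=(\G,\oX,C,\xi,f)$ consist of a filtration, a pair of martingales $\oX=(X^\circ,X^\natural)$, a predictable increasing process, which we call the \emph{clock}, a terminal condition and a generator. A solution is a quadruple $(Y,Z,U,N)$, with $N$ a martingale orthogonal to $X^\circ$ and to the jump measure $\mu$ of $X^\natural$, such that
\begin{equation}\label{bsde}
Y_t=\xi+\int_{(t,\infty)}f(s,Y_{s-},Y_s,Z_s,U_s)\,\ud C_s-\int_t^\infty Z_s\,\ud X^\circ_s-\int_t^\infty\!\!\int_{\R^n}U_s(x)\,\tmu(\ud s,\ud x)-\int_t^\infty\ud N_s .
\end{equation}
A random horizon $\tau\le\infty$ is included by stopping $\oX$ and $C$ at $\tau$. Let $A$ be the integral of the stochastic Lipschitz coefficient of $f$ against $C$. Equation \eqref{bsde} is well posed in any filtration if $\Delta A\le\Phi<1$ and the data have enough weighted integrability; see Papapantoleon, Possama\"i and Saplaouras \cite{PPS18} for small $\Phi$, and Possama\"i and Rodrigues \cite{PR} for the whole range. The available stability theorems require much more of the limit equation. We therefore ask:
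\begin{center}
`When do convergent data have convergent solutions, if the limit is as general as the terms of the sequence?'
\end{center}

\medskip
We first review earlier work. Hu and Peng \cite{HP} proved stability in a fixed Brownian filtration, under convergence of the time integrals of the generators. Briand, Delyon and M\'emin \cite{BDM1,BDM2} allowed the filtration to vary and obtained Brownian BSDEs as limits of equations driven by random walks or by martingales. Toldo \cite{To} treated random horizons, and Madan, Pistorius and Stadje \cite{MPS} treated random walk approximations of L\'evy drivers. Rozkosz and S{\l}omi\'nski \cite{RS} and Klimsiak, Rozkosz and S{\l}omi\'nski \cite{KRS} do not require a representation property of the limit filtration. Their generators are monotone rather than Lipschitz, but are integrated against Lebesgue measure and do not depend on $(Z,U)$.

For \eqref{bsde}, the most general result we know is that of Papapantoleon, Possama\"i and Saplaouras \cite[Theorem 3.1]{PPS23}, which rests on their stability theorem for martingale representations \cite{PPS19}. It was extended to mean-field equations in \cite{PST25}. Besides convergence of the data, it assumes that
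\begin{enumerate}[label=(\alph*)]
\item the limit filtration is quasi-left-continuous, $X^{\infty,\circ}$ and $C^\infty$ are continuous, and the jumps of $A^k$ tend uniformly to zero;
\item the limit driver has the predictable representation property;
\item the variables $A^k_\infty$ are bounded by a constant;
\item the horizons converge to a finite stopping time;
\item the generators have c\`adl\`ag paths which converge in the Skorokhod topology.
\end{enumerate}
Quasi-left-continuity is regarded in \cite{PPS19} as hard to avoid, in view of M\'emin \cite{Me}. In \cite[Section 3.6]{PPS23}, the removal of (c) is left open and the finiteness in (d) is described as seemingly unavoidable.

\medskip
Theorem \ref{main} assumes none of (a)--(e). In place of (c) and (d) it has a uniform version of the weighted integrability used for existence, and a condition that no mass of $A^k$ escapes to infinity. In place of (e) it asks for convergence of the primitives of the generators at constant arguments. Assumption (a) is replaced by the joint convergence of the clocks and the filtrations. For the natural clock $C^k=\Tr\langle\oX^k\rangle$ this follows from their separate convergence, so that (a) can simply be deleted. Assumption (b) cannot simply be deleted: in Subsection \ref{ex:prp} all drivers are standard Brownian motions, the generator is $|z|$, and $Y^k_0=1$ while $Y^\infty_0=0$. We replace (b) by the condition that orthogonal martingales of the limit are limits of orthogonal martingales. Theorem \ref{converse} shows that this condition and the joint convergence are both necessary.

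As in \cite{BDM1,BDM2,PPS23}, we interchange the limit along the sequence with the limit of the Picard scheme. The main new tool is Proposition \ref{comp}, on the convergence of compensators whose limit has jumps. For continuous limits such results go back to Aldous and to M\'emin \cite{Me}. We construct predictable approximations by hand and compare potentials, in the spirit of Barlow and Protter \cite{BP}. A single sequence of time changes then turns all the Skorokhod convergences into uniform ones. The use of stochastic exponentials as weights comes from \cite{CE,Ba,PR,PST24}, and we claim no novelty for the well-posedness statements.

\medskip
Section \ref{sec:frame} lists the conditions on the data. Section \ref{sec:main} states and proves the two theorems and then discusses the conditions. Section \ref{sec:ex} gives applications and counterexamples. Facts on the Skorokhod space and on martingales are proved in Appendix \ref{app}.

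\subsection*{General notation}
We set $\oN=\mathbb N\cup\{\infty\}$ and follow Jacod and Shiryaev \cite{JS} for stochastic calculus. The Euclidean norm is $|\cdot|$, the supremum norm of a path is $\|\cdot\|_\infty$, total variation is $\Var$, and $\mathcal E$ is the stochastic exponential. The compensator of $B$ is $B^\p$, and $\langle W\rangle=[W]^\p$ for a semimartingale $W$. We abbreviate `uniformly integrable' to UI.

The Skorokhod topology on $\R_+$ is denoted by $\J$. Let $\Lambda$ be the group of increasing homeomorphisms of $[0,\infty]$, and put $|\lambda|=\sup_t|\e^{-\lambda(t)}-\e^{-t}|$. For c\`adl\`ag paths with a limit at infinity, let
\[
\delta(x,y)=\inf_{\lambda\in\Lambda}\big\{|\lambda|+\|x\circ\lambda-y\|_\infty\big\}.
\]
This gives the Skorokhod topology $\oJ$ of the compact interval $[0,\infty]$. Convergence in $\oJ$ is equivalent to convergence in $\J$ together with $\lim_{T\to\infty}\limsup_k\sup_{t\ge T}|x^k_t-x^k_T|=0$. We write $(\J,\P)$ and $(\oJ,\P)$ for convergence in probability, and $(\oJ,\Lp^r)$ for $\E[\delta(W^k,W^\infty)^r]\to0$. Filtrations $\G^k$ \emph{converge weakly} \cite{CMS} if $\E[\eta|\cG^k_\cdot]\to\E[\eta|\cG^\infty_\cdot]$ in $(\J,\P)$ for all $\eta\in\Lp^1(\cG^\infty_\infty)$.

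\section{Framework}\label{sec:frame}

We fix a complete probability space and data $\mathscr D^k=(\G^k,\oX^k,C^k,\xi^k,f^k)$ for $k\in\oN$. The dimensions $\ell,m,n$ and the constants $\Phi,\gamma$ below do not depend on $k$.

\begin{enumerate}[label=(F\arabic*),series=F]
\item\label{F1} The filtration $\G^k$ satisfies the usual conditions. The process $\oX^k=(X^{k,\circ},X^{k,\natural})$ is an $\R^m\times\R^n$-valued martingale, null at $0$, with $\E|\oX^k_t|^2<\infty$ for all $t<\infty$. The martingale $X^{k,\natural}$ is purely discontinuous, with jump measure $\mu^k$ and compensator $\nu^k$, and $M_{\mu^k}[\Delta X^{k,\circ}|\widetilde{\mathcal P}^k]=0$. The clock $C^k$ is predictable, c\`adl\`ag, increasing and null at $0$. Moreover $\ud\langle X^{k,\circ}\rangle\ll\ud C^k$ and $\nu^k(\ud t,\ud x)=K^k_t(\ud x)\ud C^k_t$ for a predictable kernel $K^k$.
\end{enumerate}

By \cite[Section 2.2]{PPS18} and \cite[Section 2]{PR}, each $\R^\ell$-valued square-integrable $\G^k$-martingale null at $0$ has a unique decomposition
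\begin{equation}\label{decomp}
M=Z\cdot X^{k,\circ}+U\star\tmu^k+N .
\end{equation}
The three terms range over closed, stable, mutually orthogonal subspaces $\cH^{k,\circ}$, $\cH^{k,\natural}$ and $\cH^{k,\perp}$. The last one is characterised by $\langle N,X^{k,\circ}\rangle=0$ and $M_{\mu^k}[\Delta N|\widetilde{\mathcal P}^k]=0$. For $z\in\R^{\ell\times m}$ and Borel $u:\R^n\to\R^\ell$, put $\widehat u_t=\int u(x)\nu^k(\{t\}\times\ud x)$ and
\[
\|(z,u)\|_{k,t}^2=\Tr\Big[z\frac{\ud\langle X^{k,\circ}\rangle_t}{\ud C^k_t}z^\top\Big]+\int|u-\widehat u_t|^2\,\ud K^k_t+\one_{\{\Delta C^k_t>0\}}\big(1-\nu^k(\{t\}\times\R^n)\big)\frac{|\widehat u_t|^2}{\Delta C^k_t}.
\]
These seminorms satisfy
\begin{equation}\label{iso}
\int_0^\cdot\|(Z_t,U_t)\|^2_{k,t}\,\ud C^k_t=\Tr\langle Z\cdot X^{k,\circ}+U\star\tmu^k\rangle,\qquad \Tr\langle U\star\tmu^k\rangle\le|U|^2*\nu^k .
\end{equation}

\begin{enumerate}[label=(F\arabic*),resume=F]
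\item\label{F2} The random function $f^k(t,y,y',z,u)\in\R^\ell$ is defined whenever $\|(z,u)\|_{k,t}<\infty$. It is progressively measurable when evaluated at $(Y_-,Y,Z,U)$, for $Y$ adapted and c\`adl\`ag and $(Z,U)$ predictable. There is a positive predictable process $\alpha^k$ such that almost surely, for $\ud C^k$-a.e.\ $t$ and all arguments,
\begin{multline*}
|f^k(t,y_1,y_1',z_1,u_1)-f^k(t,y_2,y_2',z_2,u_2)|^2\\
\le(\alpha^k_t)^4\big(|y_1-y_2|^2+|y_1'-y_2'|^2\big)+(\alpha^k_t)^2\|(z_1-z_2,u_1-u_2)\|_{k,t}^2 .
\end{multline*}
\item\label{F3} The process $A^k=\int_0^\cdot(\alpha^k)^2\ud C^k$ is finite on $\R_+$, and $\Delta A^k\le\Phi<1$.
\item\label{F4} The variable $\xi^k$ is $\cG^k_\infty$-measurable. Let $\gamma>1+(1-\Phi)^{-1}$, $\Gamma^k=\mathcal E(\gamma A^k)/\mathcal E(-A^k)$ and $f^k_0=f^k(\cdot,0,0,0,0)$. Then, with the convention $\infty\cdot0=0$,
\[
\sup_{k\in\oN}\E\bigg[\Gamma^k_\infty|\xi^k|^2+\int_0^\infty\Gamma^k\frac{|f^k_0|^2}{(\alpha^k)^2}\,\ud C^k\bigg]<\infty .
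\]
\end{enumerate}

A \emph{solution} for $\mathscr D^k$ is a quadruple which satisfies \eqref{bsde}, has its martingale terms in $\cH^{k,\circ}$, $\cH^{k,\natural}$ and $\cH^{k,\perp}$, and for which $\E\int_0^\infty\Gamma^k|f^k(\cdot,Y_-,Y,Z,U)|^2(\alpha^k)^{-2}\ud C^k<\infty$. By Proposition \ref{apriori} there is exactly one, denoted by $(Y^k,Z^k,U^k,N^k)$.

\medskip
We turn to the convergence of the data. Let $\T$ be the set of $t>0$ with $\Delta C^\infty_t=0$ a.s.; its complement is countable. Let $\mathcal U=C_c(\R^n\setminus\{0\};\R^\ell)$.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For every real $\eta\in\Lp^1(\cG^\infty_\infty)$, the pair $(C^k,\E[\eta|\cG^k_\cdot])$ converges to $(C^\infty,\E[\eta|\cG^\infty_\cdot])$ in $(\J,\P)$.
\item\label{C2} $\oX^k_t\to\oX^\infty_t$ in $\Lp^2$ for every $t\in\T$.
\item\label{C3} For every $N\in\cH^{\infty,\perp}$ there are $N^{(k)}\in\cH^{k,\perp}$ with $N^{(k)}_\infty\to N_\infty$ in $\Lp^2$.
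\item\label{C4} $\xi^k\to\xi^\infty$ in $\Lp^2$, and the variables $\big(\int_0^\infty|f^k_0|\,\ud C^k\big)^2$ are UI.
\item\label{C5} For each $t<\infty$ the sequence $(A^k_t)$ is bounded in probability, and
\[
\lim_{T\to\infty}\limsup_{k\to\infty}\E\big[\e^{-A^k_T}-\e^{-A^k_\infty}\big]=0 .
\]
\item\label{C6} For all constants $y,y'\in\R^\ell$, $z\in\R^{\ell\times m}$ and $u\in\mathcal U$, the primitives $F^k=\int_0^\cdot f^k(s,y,y',z,u)\,\ud C^k_s$ satisfy $(C^k,F^k)\to(C^\infty,F^\infty)$ in $(\J,\P)$.
\end{enumerate}

\begin{remark}
The following observations are immediate; more is said in Subsection \ref{sec:nature}.
\begin{enumerate}
\item We have $\Gamma^k\le\exp\big((\gamma+(1-\Phi)^{-1})A^k\big)$. Hence \ref{F4} follows from the same bound with the weights $\e^{\hat\beta A^k}$ of \cite{PPS18,PPS23}, for any $\hat\beta>1+2/(1-\Phi)$.
\item Condition \ref{C3} is void if $\oX^\infty$ has the predictable representation property, that is, if $\cH^{\infty,\perp}=\{0\}$. It follows from \ref{C1} if $\oX^k=0$ for all $k$, a choice which is available when the generators do not depend on $(z,u)$.
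\item Condition \ref{C5} holds if $A^k_t\to A^\infty_t$ in probability in $[0,\infty]$ for $t\in\T\cup\{\infty\}$. It also holds if $C^k_t=t\wedge\tau^k$ and $\alpha^k$ is a fixed constant, for arbitrary stopping times $\tau^k\le\infty$. In that case assumption (c) of the introduction would force the horizons to be bounded.
\end{enumerate}
\end{remark}

\section{Stability of backward stochastic differential equations}\label{sec:main}

We begin with the two main results. Fix $T\in\T$; the value $T=\infty$ is also allowed if $\oX^k_\infty\to\oX^\infty_\infty$ in $\Lp^2$. Set
\begin{gather*}
L^k=\int_0^\cdot f^k(s,Y^k_{s-},Y^k_s,Z^k_s,U^k_s)\,\ud C^k_s,\\
\Xi^k=\big(L^k,\;Z^k\cdot X^{k,\circ},\;U^k\star\tmu^k,\;\oX^k_{\cdot\wedge T}\big),\qquad\Theta^k=(Y^k,N^k,\Xi^k).
\end{gather*}

\begin{theorem}\label{main}
Assume \ref{F1}--\ref{F4} and \ref{C1}--\ref{C6}. Then
\begin{align}
\Theta^k&\longrightarrow\Theta^\infty&&\text{in }(\oJ,\Lp^2),\label{conv1}\\
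[\Theta^k]&\longrightarrow[\Theta^\infty]&&\text{in }(\oJ,\Lp^1),\label{conv2}\\
\big(\langle\Xi^k\rangle,\langle Y^k,\oX^k_{\cdot\wedge T}\rangle\big)&\longrightarrow\big(\langle\Xi^\infty\rangle,\langle Y^\infty,\oX^\infty_{\cdot\wedge T}\rangle\big)&&\text{in }(\oJ,\Lp^1).\label{conv3}
\end{align}
If moreover almost surely every jump time of $\langle N^\infty\rangle$ is a jump time of $C^\infty$, then
\begin{equation}\label{conv4}
\langle\Theta^k\rangle\longrightarrow\langle\Theta^\infty\rangle\quad\text{in }(\oJ,\Lp^1).
\end{equation}
These convergences hold jointly in $(\oJ,\P)$.
\end{theorem}

The extra hypothesis for \eqref{conv4} is satisfied if $\G^\infty$ is quasi-left-continuous, and also if $\oX^\infty$ has the predictable representation property. It cannot be omitted; see Subsection \ref{ex:jumps}.

\begin{theorem}\label{converse}
Let $(\G^k,\oX^k,C^k)$ satisfy \ref{F1} and \ref{C2}. Suppose that $C^k\to C^\infty$ in $(\J,\P)$ and that $\E[\eta|\cG^k_\infty]\to\eta$ in $\Lp^2$ for all $\eta\in\Lp^2(\cG^\infty_\infty)$. The following are equivalent.
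\begin{enumerate}
\item Conditions \ref{C1} and \ref{C3} hold.
\item For all $(\xi^k,f^k)$ satisfying \ref{F2}--\ref{F4} and \ref{C4}--\ref{C6}, we have $Y^k\to Y^\infty$ in $(\J,\P)$ and $N^k_\infty\to N^\infty_\infty$ in $\Lp^2$.
\end{enumerate}
\end{theorem}

The standing assumptions on $C^k$ and $\cG^k_\infty$ ensure that \ref{C6} can be satisfied and that every terminal condition can be approximated.

\subsection{Outline of the proof}

Sums are not continuous for the Skorokhod topology, and in our setting the martingale part and the finite variation part of $Y^\infty$ may jump at the same time. We therefore use a stronger mode of convergence, which is linear. Let $\oC^k_t=1-\exp(-t-C^k_t)$. Below, $W=(W^k)_{k\in\oN}$ denotes a sequence of c\`adl\`ag processes with limits at infinity, not necessarily adapted.

\begin{definition}
A \emph{timing} is a sequence $(\lambda_k)$ of $\Lambda$-valued random variables with $|\lambda_k|\to0$ in probability. We say that $W$ \emph{converges along} it if $\|W^k\circ\lambda_k-W^\infty\|_\infty\to0$ in probability. For a countable set $\mathcal Q\subset\Lp^1(\cG^\infty_\infty)$, a \emph{$\mathcal Q$-timing} is one along which $(\oC^k)$ and all the sequences $(\E[\eta|\cG^k_\cdot])$, $\eta\in\mathcal Q$, converge. We call $W$ \emph{synchronous} if, for some countable $\mathcal Q$, it converges along every $\mathcal Q$-timing.
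\end{definition}

The next lemma is proved in Appendix \ref{app}. We shall often use parts (i)--(iii) without comment.

\begin{lemma}\label{rules}
Assume \ref{C1}. Then $\mathcal Q$-timings exist for every countable $\mathcal Q$, and the following hold.
\begin{enumerate}
\item Let $W$ be synchronous. Then $W^k\to W^\infty$ in $(\oJ,\P)$ and $\|W^k\|_\infty\to\|W^\infty\|_\infty$ in probability. If $t\in\{0,\infty\}$, or if $\Delta W^\infty_t=0$ a.s., then $W^k_t\to W^\infty_t$ in probability and $(W^k_{\cdot\wedge t})$ is synchronous.
\item The sequence $(\E[\eta^k|\cG^k_\cdot])$ is synchronous if $\eta^k\to\eta^\infty\in\Lp^1(\cG^\infty_\infty)$ in $\Lp^1$. So is every sequence which converges uniformly in probability to a continuous process.
\item A continuous function of finitely many synchronous sequences is synchronous. If $W$ is synchronous and $v$ is continuous and vanishes near $0$, then $(\sum_{s\le\cdot}v(\Delta W^k_s))$ is synchronous.
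\item Let $W^{(j)}$, $j\in\mathbb N$, be synchronous. Suppose that $\E[\|W^k-W^{(j),k}\|_\infty\wedge1]$ tends to $0$ as $j\to\infty$, both for $k=\infty$ and after taking $\limsup_{k\to\infty}$. Then $W$ is synchronous.
\item Let $W$ be synchronous and $(W^k,V^k)\to(W^\infty,V^\infty)$ in $(\oJ,\P)$. If almost surely every jump time of $V^\infty$ is a jump time of $W^\infty$, then $V$ is synchronous.
\end{enumerate}
\end{lemma}

We run the Picard scheme on the drift. Let $w^k=\Gamma^k_-/(1-\Delta A^k)$, and let $\mathbb H^k$ be the Hilbert space of progressively measurable $\R^\ell$-valued processes $g$ with $\|g\|_k^2=\E\int_0^\infty w^k|g|^2\ud A^k<\infty$. For $g\in\mathbb H^k$ set
\[
L^g=\int_0^\cdot g\,\ud A^k,\qquad Y^g=\E[\xi^k+L^g_\infty|\cG^k_\cdot]-L^g,\qquad M^g=Y^g-Y^g_0+L^g .
\]
Let $(Z^g,U^g,N^g)$ be given by the decomposition \eqref{decomp} of $M^g$, and define
\[
\Psi^k(g)=(\alpha^k)^{-2}f^k(\cdot,Y^g_-,Y^g,Z^g,U^g).
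\]
Solutions for $\mathscr D^k$ correspond to fixed points of $\Psi^k$. We call a sequence $(g^k)_{k\in\oN}$ \emph{admissible} if
\begin{equation}\label{adm}
\sup_k\|g^k\|_k<\infty,\qquad\big(\Var(L^{g^k})_\infty^2\big)\text{ is UI},\qquad(L^{g^k})\text{ is synchronous}.
\end{equation}
Subsection \ref{sec:apriori} shows that the maps $\Psi^k$ are contractions, uniformly in $k$. Subsections \ref{sec:comp} and \ref{sec:dec} show that \eqref{decomp} passes to the limit. Subsection \ref{sec:ind} deduces that the maps $\Psi^k$ preserve admissibility. Since the zero sequence is admissible, so are all the Picard iterates, and then so is the sequence of fixed points.

\subsection{Uniform \emph{a priori} estimates}\label{sec:apriori}

We drop the index $k$ where possible. From the definitions,
\begin{equation}\label{weights}
\Gamma_-=(1-\Delta A)w,\qquad\Gamma=(1+\gamma\Delta A)w,\qquad\ud\Gamma=(1+\gamma)w\,\ud A,\qquad\e^A\le w\le\Gamma .
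\end{equation}
Thus $w^{-1}\ud A$ is dominated both by $-\ud(1/\Gamma)=\ud\Gamma/(\Gamma\Gamma_-)$ and by $-\ud\e^{-A}$. Since $\Delta A\le1$, this gives
\begin{equation}\label{tails}
\int_{(t,\infty)}\frac{\ud A}{w}\le\min\Big\{\frac1{\Gamma_t},\;\e^{-A_t}-\e^{-A_\infty}\Big\},\qquad\int_0^\infty\one_{\{A>R\}}\frac{\ud A}{w}\le\e^{1-R}.
\end{equation}
In particular $\E[\Var(L^g)_\infty^2]\le\|g\|_k^2$ by the Cauchy--Schwarz inequality, so that $Y^g$ and $M^g$ are well defined.

\begin{proposition}\label{apriori}
Assume \ref{F1}--\ref{F4} and let $q=\Phi+(\gamma-1)^{-1}<1$. Then $\Psi^k$ maps $\mathbb H^k$ to itself,
\[
\|\Psi^k(g)-\Psi^k(g')\|_k^2\le q\|g-g'\|_k^2,\qquad\text{and}\qquad\sup_k\|\Psi^k(0)\|_k<\infty .
\]
Hence $\Psi^k$ has a unique fixed point $g^k_*$, and the iterates $g^{k,(p)}=(\Psi^k)^p(0)$ satisfy $\sup_{k\in\oN}\|g^k_*-g^{k,(p)}\|_k\to0$ as $p\to\infty$.
\end{proposition}

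\begin{proof}
Write $Y,M$ for $Y^g,M^g$. We claim that
\begin{equation}\label{est}
\E\int_0^\infty w\Big(\big(|Y_-|^2+|Y|^2\big)\ud A+\ud\Tr\langle M\rangle\Big)\le\E\big[\Gamma_\infty|\xi|^2\big]+q\|g\|^2 .
\end{equation}
It\^o's formula and \eqref{weights} give
\begin{align*}
\ud|Y|^2&=2Y_-\cdot\ud M+\ud\Tr[M]-\big(2Y\cdot g+|g|^2\Delta A\big)\ud A,\\
\ud(\Gamma|Y|^2)&=w\,\ud|Y|^2+w\big(|Y_-|^2+\gamma|Y|^2\big)\ud A .
\end{align*}
Moreover $\gamma|Y|^2-2Y\cdot g-|g|^2\Delta A\ge|Y|^2-q|g|^2$. Let $\sigma_j\uparrow\infty$ be finite stopping times which reduce the local martingale $\int wY_-\cdot\ud M$. We obtain \eqref{est} with the integral on the left stopped at $\sigma_j$, and with $\E[\Gamma_{\sigma_j}|Y_{\sigma_j}|^2]$ in place of $\E[\Gamma_\infty|\xi|^2]$. By \eqref{tails}, for $t\ge s$,
\[
\Gamma_t^{1/2}|Y_t|\le\E\bigg[\Gamma_\infty^{1/2}|\xi|+\Big(\int_{(s,\infty)}w|g|^2\ud A\Big)^{1/2}\,\bigg|\,\cG_t\bigg].
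\]
Hence $\sup_t\Gamma_t|Y_t|^2$ is integrable by Doob's inequality, and $\limsup_{t\to\infty}\Gamma_t|Y_t|^2\le\Gamma_\infty|\xi|^2$ by martingale convergence. Fatou's lemma yields \eqref{est}.

Let $g_0=f_0/\alpha^2$. By \ref{F2} and \eqref{iso},
\begin{equation}\label{lip}
|\Psi(g)-g_0|^2\ud A\le\big(|Y_-|^2+|Y|^2\big)\ud A+\ud\Tr\langle M\rangle .
\end{equation}
With \eqref{est} and \ref{F4}, this shows that $\Psi(g)\in\mathbb H^k$ and bounds $\|\Psi^k(0)\|_k$. The same inequality holds for $\Psi(g)-\Psi(g')$, with $(Y^g-Y^{g'},M^g-M^{g'})$ in place of $(Y,M)$. Applying \eqref{est} to $g-g'$ with terminal value $0$ gives the contraction property.
\end{proof}

\subsection{The compensators converge}\label{sec:comp}

We first transfer predictable processes from $\G^\infty$ to $\G^k$. A process with values in a vector space is \emph{elementary} if it has the form $h=\sum_{i=1}^r\eta_i\one_{(t_i,t_{i+1}]}$, where $t_1<\dots<t_{r+1}$ lie in $\T$, and $\eta_i$ is $\cG^\infty_{t_i-}$-measurable and takes finitely many values. The sets $B\times(s,t]$ with $s,t\in\T$ and $B\in\cG^\infty_{s-}$ form a semiring which generates the predictable $\sigma$-field on $\Omega\times(0,\infty)$. Real elementary processes are therefore dense in $\Lp^2$ of any measure on that $\sigma$-field which is finite on bounded time intervals.

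Let $\eta^k_i$ be a value $v$ of $\eta_i$ which maximises $\P[\eta_i=v|\cG^k_{t_i}]$, ties being broken in a fixed order. We call $h^k=\sum_i\eta^k_i\one_{(t_i,t_{i+1}]}$ the \emph{lift} of $h$. It is $\G^k$-predictable, takes its values in a fixed finite set, and $h^\infty=h$. The martingale $\P[\eta_i=v|\cG^\infty_\cdot]$ is a.s.\ continuous at $t_i$, so \ref{C1} gives $\P[\eta_i=v|\cG^k_{t_i}]\to\one_{\{\eta_i=v\}}$ in probability. Consequently
\begin{equation}\label{lift}
\P\big[h^k_t=h_t\text{ for all }t\big]\longrightarrow1 .
\end{equation}

\begin{proposition}\label{comp}
Assume \ref{C1}. Let $B^k$ be $\G^k$-adapted, increasing and null at $0$. Suppose that $(B^k)$ is synchronous, that $(B^k_\infty)$ is UI, and that almost surely every jump time of $B^{\infty,\p}$ is a jump time of $C^\infty$. Then $(B^{k,\p})$ is synchronous and $(B^{k,\p}_\infty)$ is UI.
\end{proposition}

\begin{proof}
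Let $V$ be predictable and null at $0$, and either increasing and integrable or of square-integrable variation. Put $\Pi=\E[V_\infty|\cG_\cdot]-V$. Taking predictable projections in $V_\infty^2\le2\int(V_\infty-V_-)\ud V$ gives the classical energy inequality
\begin{equation}\label{energy}
\E[V_\infty^2]\le2\,\E\int_0^\infty\Pi_-\,\ud V .
\end{equation}

\emph{Step 1: reduction to bounded processes.} The process $B^{k,\p}-(B^k\wedge R)^\p$ is increasing. Its terminal value has mean $\E(B^k_\infty-R)^+$, which tends to $0$ uniformly in $k$ as $R\to\infty$. The processes $B^k\wedge R$ satisfy the hypotheses. By Lemma \ref{rules}(iv) we may therefore assume $B^k\le R$. Then \eqref{energy} gives $\E[(B^{k,\p}_\infty)^2]\le2R^2$, which settles uniform integrability.

\emph{Step 2: approximation in the limit filtration.} Let $\eps\in(0,1)$. We claim that there is an elementary $h\ge0$ with
\begin{equation}\label{approx}
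\E\Big\|B^{\infty,\p}-\int_0^\cdot h\,\ud\oC^\infty\Big\|_\infty^2\le\eps^2 .
\end{equation}
The purely discontinuous part of $B^{\infty,\p}$ is absolutely continuous with respect to $\oC^\infty$, by hypothesis. Its continuous part $B^c$ is the uniform limit of the predictable increasing processes $j\int_{(\cdot-1/j)^+}^\cdot B^c_s\,\ud s\le B^c$. These are absolutely continuous with respect to Lebesgue measure, and so with respect to $\oC^\infty$. By dominated convergence and \cite[Proposition I.3.13]{JS}, the left side of \eqref{approx} can thus be made small with a predictable $h\ge0$, and after truncation with a bounded one. Finally we approximate this $h$ in $\Lp^2(\ud\oC^\infty\otimes\ud\P)$ by non-negative elementary processes, and use $\oC^\infty\le1$.

\emph{Step 3: comparison of potentials.} Let $h^k$ be the lift of $h$ and $D^k=\int_0^\cdot h^k\ud\oC^k$. These processes are predictable, increasing and uniformly bounded. By \eqref{lift} they form a synchronous sequence. Put $V^k=B^{k,\p}-D^k$. Since $B^k-B^{k,\p}$ is a martingale,
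\[
\Pi^k:=\E[V^k_\infty|\cG^k_\cdot]-V^k=\E[B^k_\infty-D^k_\infty|\cG^k_\cdot]-(B^k-D^k).
\]
The last expression shows that $(\Pi^k)$ is uniformly bounded and synchronous. By \eqref{approx} and Doob's inequality,
\[
\lim_k\E\|\Pi^k\|_\infty^2=\E\|\Pi^\infty\|^2_\infty\le9\eps^2 .
\]
Also $\Var(V^k)_\infty\le B^{k,\p}_\infty+D^k_\infty$, and $D^k_\infty\to D^\infty_\infty$ in $\Lp^2$. Hence $\limsup_k\|\Var(V^k)_\infty\|_{\Lp^2}\le3R+1$. Now \eqref{energy} gives $\limsup_k\E[(V^k_\infty)^2]\le6\eps(3R+1)$. Writing $V^k=\E[V^k_\infty|\cG^k_\cdot]-\Pi^k$, we get
\[
\limsup_k\E\|B^{k,\p}-D^k\|^2_\infty\le48\eps(3R+1)+18\eps^2 .
\]
Together with \eqref{approx} and Lemma \ref{rules}(iv), this completes the proof.
\end{proof}

\subsection{The orthogonal decompositions converge}\label{sec:dec}

An \emph{elementary pair} is an elementary process $(Z,U)$ with values in $\R^{\ell\times m}\times\mathcal U$.

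\begin{proposition}\label{dec}
Assume \ref{F1}, \ref{C1} and \ref{C2}.
\begin{enumerate}
\item The integrals $Z\cdot X^{\infty,\circ}$ and $U\star\tmu^\infty$ of elementary pairs are dense in $\cH^{\infty,\circ}$ and $\cH^{\infty,\natural}$.
\item If $(\bar Z^k,\bar U^k)$ is the lift of an elementary pair, then $\bar Z^k\cdot X^{k,\circ}_\infty$ and $\bar U^k\star\tmu^k_\infty$ converge in $\Lp^2$ to their values for $k=\infty$.
\item Assume also \ref{C3}. Let $M^k$ be square-integrable $\G^k$-martingales, null at $0$, with $M^k_\infty\to M^\infty_\infty$ in $\Lp^2$. Then the terminal value of each of the three terms in \eqref{decomp} converges in $\Lp^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Bounded integrands with bounded time support are dense for $X^{\infty,\circ}$, and they can be approximated by elementary ones in $\Lp^2(\ud\Tr\langle X^{\infty,\circ}\rangle\otimes\ud\P)$. Next, $M_{\mu^\infty}$ is finite on $\{t\le T,\ |x|\ge1/j\}$, so elementary $U$ are dense in $\Lp^2(\widetilde{\mathcal P}^\infty,M_{\mu^\infty})$. Suppose that $M\in\cH^{\infty,\natural}$ is orthogonal to all their integrals. By \eqref{iso}, for every $U$ in that $\Lp^2$ space,
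\[
0=\E\big[M_\infty\cdot(U\star\tmu^\infty)_\infty\big]=M_{\mu^\infty}[\Delta M\cdot U].
\]
Thus $M_{\mu^\infty}[\Delta M|\widetilde{\mathcal P}^\infty]=0$. So $M\in\cH^{\infty,\perp}$, and $M=0$.

(ii) For $\bar Z^k$ this follows from \eqref{lift} and \ref{C2}. For $\bar U^k$ it is enough, by \eqref{lift}, to prove that $v\star\tmu^k_t\to v\star\tmu^\infty_t$ in $\Lp^2$ for $t\in\T$ and real $v\in C_c(\R^n\setminus\{0\})$ with $v\ge0$. Stop all processes at $t$. By \ref{C2}, $(X^{k,\natural})$ is synchronous, and so is $(v*\mu^k)$. The variables $v*\mu^k_t$ are bounded by a multiple of $\Tr[X^{k,\natural}]_t$, so they are UI by Lemma \ref{ui}. By \ref{F1}, $v*\nu^\infty$ jumps only when $C^\infty$ does. Proposition \ref{comp} shows that $(v*\nu^k)$ is synchronous. Hence $v\star\tmu^k_t=v*\mu^k_t-v*\nu^k_t$ converges in probability. Moreover
\[
\E\big[(v\star\tmu^k_t)^2\big]=\E\big[v^2*\mu^k_t\big]-\E\sum_{s\le t}\big(\Delta(v*\nu^k)_s\big)^2 .
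\]
The first term on the right converges, by the above applied to $v^2$. The jumps of $v*\nu^k$ converge along a timing, so Fatou's lemma applies to the second term. We obtain $\limsup_k\E[(v\star\tmu^k_t)^2]\le\E[(v\star\tmu^\infty_t)^2]$, which gives convergence in $\Lp^2$.

(iii) By (i), (ii) and \ref{C3}, the three components of $M^\infty$ are limits of some $a^k\in\cH^{k,\circ}$, $b^k\in\cH^{k,\natural}$ and $c^k\in\cH^{k,\perp}$, in the sense of terminal values in $\Lp^2$. Then $M^k-a^k-b^k-c^k$ tends to $0$ in norm. By Pythagoras' theorem, so do its three orthogonal components.
\end{proof}

\subsection{The induction step is valid}\label{sec:ind}

In this subsection all the hypotheses of Theorem \ref{main} are in force.

\begin{lemma}\label{linear}
Let $(g^k)$ be admissible. Then the sequences $Y^{g^k}$, $Z^{g^k}\cdot X^{k,\circ}$, $U^{g^k}\star\tmu^k$ and $N^{g^k}$ are synchronous. Their terminal values converge in $\Lp^2$, and the squares of their supremum norms are UI. The variables $\Tr\langle M^{g^k}\rangle_\infty$ are UI.
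\end{lemma}

\begin{proof}
By \eqref{adm} and \ref{C4}, $\xi^k+L^{g^k}_\infty$ converges in $\Lp^2$. The martingales it generates are synchronous, and Lemma \ref{ui} applies to them. This gives the claims on $Y^{g^k}$ and $\langle M^{g^k}\rangle$, and the convergence of $M^{g^k}_\infty$ in $\Lp^2$. The remaining claims follow from Proposition \ref{dec}(iii), Lemma \ref{rules}(ii) and Lemma \ref{ui}.
\end{proof}

\begin{proposition}\label{step}
If $(g^k)$ is admissible, then so is $(\Psi^k(g^k))$.
\end{proposition}

\begin{proof}
In this proof $Y^k,Z^k,U^k,M^k$ denote the processes attached to $g^k$. We write $\tilde g^k=\Psi^k(g^k)$ and $\tilde L^k=L^{\tilde g^k}$. The norms $\|\tilde g^k\|_k$ are bounded by Proposition \ref{apriori}.

\emph{Step 1: uniform integrability.} For $R>0$ we have $\Var(\tilde L^k)_\infty\le\int_0^\infty|f^k_0|\,\ud C^k+I^k_R+J^k_R$, where $I^k_R$ and $J^k_R$ are the integrals of $|\tilde g^k-g^k_0|\,\ud A^k$ over $\{A^k\le R\}$ and over $\{A^k>R\}$. By \eqref{lip}, \eqref{tails} and the Cauchy--Schwarz inequality,
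\[
(I^k_R)^2\le R\big(2R\|Y^k\|_\infty^2+\Tr\langle M^k\rangle_\infty\big),\qquad\E[(J^k_R)^2]\le\e^{1-R}\|\tilde g^k-g^k_0\|_k^2 .
\]
For fixed $R$, the first bound is UI by Lemma \ref{linear}. The second tends to $0$ uniformly in $k$ as $R\to\infty$. With \ref{C4}, this shows that $(\Var(\tilde L^k)^2_\infty)$ is UI.

\emph{Step 2: reduction to a bounded interval.} By \eqref{tails},
\[
\E\|\tilde L^k-\tilde L^k_{\cdot\wedge T}\|_\infty\le\E\big[\e^{-A^k_T}-\e^{-A^k_\infty}\big]^{1/2}\,\|\tilde g^k\|_k .
\]
By \ref{C5} and Lemma \ref{rules}(iv), it remains to prove that $(\tilde L^k_{\cdot\wedge T})$ is synchronous for each $T\in\T$.

\emph{Step 3: constant $(z,u)$.} Fix $z\in\R^{\ell\times m}$, $u\in\mathcal U$ and $T\in\T$. For a c\`adl\`ag path $x$, put
\[
G^k(x)=\int_0^{\cdot\wedge T}f^k(s,x_{s-},x_s,z,u)\,\ud C^k_s .
\]
We show that $(G^k(Y^k))$ is synchronous. By \ref{F2},
\begin{equation}\label{Glip}
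\|G^k(x)-G^k(x')\|_\infty\le\sqrt2\,A^k_T\|x-x'\|_\infty .
\end{equation}
Let $F^{k,y,y'}$ be the primitive in \ref{C6}, stopped at $T$. Then $(\oC^k,F^{k,y,y'})$ converges in $(\oJ,\P)$, and $F^{\infty,y,y'}$ jumps only when $\oC^\infty$ does. By Lemma \ref{rules}(v), $(F^{k,y,y'})$ is synchronous. Choose $\mathcal Q$ such that $(Y^k)$ and all the $(F^{k,y,y'})$ with $y,y'\in\mathbb Q^\ell$ converge along every $\mathcal Q$-timing. Let $(\lambda_k)$ be such a timing, and let $\lambda_\infty$ be the identity.

Given $\eps>0$, take a random c\`adl\`ag step function $\hat Y$ with $\|Y^\infty-\hat Y\|_\infty\le\eps$. We take it to have finitely many jump times $s_1<s_2<\cdots$ and rational values $y_0,y_1,\dots$; it can be built from the successive times at which $Y^\infty$ has moved by $\eps/2$. Put $\hat Y^k=\hat Y\circ\lambda_k^{-1}$. Then $\|Y^k-\hat Y^k\|_\infty\le\eps+o_\P(1)$. The path $G^k(\hat Y^k)\circ\lambda_k$ has the increments of $F^{k,y_i,y_i}\circ\lambda_k$ between $s_i$ and $s_{i+1}$, and at $s_i$ it has the jump of $F^{k,y_{i-1},y_i}\circ\lambda_k$. The $s_i$ and $y_i$ do not depend on $k$, and the $y_i$ range over a countable set. Hence $G^k(\hat Y^k)\circ\lambda_k\to G^\infty(\hat Y)$ uniformly in probability. By \eqref{Glip} and \ref{C5},
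\[
\|G^k(Y^k)\circ\lambda_k-G^\infty(Y^\infty)\|_\infty\le\sqrt2\,\eps\,(A^k_T+A^\infty_T)+o_\P(1).
\]
Since $(A^k_T)$ is bounded in probability and $\eps$ is arbitrary, the claim follows.

\emph{Step 4: general $(Z,U)$.} Let $(\bar Z^k,\bar U^k)$ be the lift of an elementary pair, and let
\[
\bar L^k=\int_0^{\cdot\wedge T}f^k(s,Y^k_{s-},Y^k_s,\bar Z^k_s,\bar U^k_s)\,\ud C^k_s .
\]
On the event in \eqref{lift}, $\bar L^k$ is a finite sum of differences of the processes of Step 3, stopped at points of $\T$ and multiplied by indicators of events which do not depend on $k$. So $(\bar L^k)$ is synchronous. By \ref{F2} and \eqref{iso},
\[
\|\tilde L^k_{\cdot\wedge T}-\bar L^k\|_\infty^2\le A^k_T\rho^k,\qquad\rho^k=\Tr\big\langle(Z^k-\bar Z^k)\cdot X^{k,\circ}+(U^k-\bar U^k)\star\tmu^k\big\rangle_\infty .
\]
By It\^o's isometry, Lemma \ref{linear} and Proposition \ref{dec}(ii), $\E\rho^k\to\E\rho^\infty$. By Proposition \ref{dec}(i), the elementary pair can be chosen to make $\E\rho^\infty$ arbitrarily small. We conclude with \ref{C5} and Lemma \ref{rules}(iv).
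\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{converse}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{step} and induction, $(g^{k,(p)})_{k\in\oN}$ is admissible for every $p$. Since $L^k=L^{g^k_*}$, Proposition \ref{apriori} gives
\[
\sup_{k\in\oN}\E\big[\Var(L^k-L^{g^{k,(p)}})_\infty^2\big]\le\sup_{k\in\oN}\|g^k_*-g^{k,(p)}\|_k^2\xrightarrow[p\to\infty]{}0 .
\]
The three properties in \eqref{adm} therefore pass to $(g^k_*)$, the last one by Lemma \ref{rules}(iv). By Lemma \ref{linear} and \ref{C2}, $(\Theta^k)$ is synchronous and $(\|\Theta^k\|^2_\infty)$ is UI. This proves \eqref{conv1}. By Lemma \ref{square}, $([\Theta^k])$ is synchronous and $(\Tr[\Theta^k]_\infty)$ is UI. This proves \eqref{conv2}.

Let $W^k$ be a fixed real linear combination of the coordinates of $\Xi^k$. Then $\ud\langle W^\infty\rangle$ is dominated by a multiple of $\ud\Tr\langle\Xi^\infty\rangle$. The process $\Tr\langle\Xi^\infty\rangle$ jumps only when $C^\infty$ does. For the martingale coordinates this follows from \ref{F1} and \eqref{iso}. For $L^\infty$ it holds because $[L^\infty]$, and hence its compensator, is carried by the predictable set $\{\Delta C^\infty>0\}$. So Proposition \ref{comp} applies to $B^k=[W^k]$, and polarisation gives the convergence of $\langle\Xi^k\rangle$. Since $\langle N^k,\oX^k\rangle=0$, we have
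\[
\langle Y^k,\oX^k_{\cdot\wedge T}\rangle=\big\langle Z^k\cdot X^{k,\circ}+U^k\star\tmu^k-L^k,\;\oX^k_{\cdot\wedge T}\big\rangle,
\]
and \eqref{conv3} follows. Under the extra hypothesis, the same argument applies to linear combinations of the coordinates of $\Theta^k$, which gives \eqref{conv4}. All the sequences are synchronous, so they converge jointly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main} shows that (i) implies (ii). Assume (ii). Let $\widehat C^k=1-\exp(-C^k)$, and let $\phi^k>0$ be a predictable density of $\widehat C^k$ with respect to $C^k$. Take $(\alpha^k_t)^2=\frac12\e^{-t}\phi^k_t$. Then $A^k_\infty-A^k_t\le\frac12\e^{-t}$, so that \ref{F3} and \ref{C5} hold and the weights are bounded.

Take $f^k=0$ and $\xi^k=\E[N_\infty|\cG^k_\infty]$ with $N\in\cH^{\infty,\perp}$. Then $N^\infty=N$, and (ii) gives \ref{C3}.

Now fix a real $\eta\in\Lp^2(\cG^\infty_\infty)$, a unit vector $\mathbf e\in\R^\ell$ and $T\in\T$. Put $S^k=\E[\eta|\cG^k_\cdot]$. For $\theta\in\{0,1\}$ take
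\[
f^k=\theta\,\phi^k\one_{(0,T]}\,\mathbf e,\qquad\xi^k=(S^k_\infty-\theta\,\widehat C^k_T)\,\mathbf e .
\]
These data satisfy \ref{F2}, \ref{F4}, \ref{C4} and \ref{C6}, and $Y^k=(S^k-\theta\,\widehat C^k_{\cdot\wedge T})\mathbf e$. So $S^k$, $\widehat C^k_{\cdot\wedge T}$ and their difference all converge in $(\J,\P)$. By Lemma \ref{joint}, the pair $(\widehat C^k_{\cdot\wedge T},S^k)$ converges. As $T$ is arbitrarily large, \ref{C1} holds for $\eta\in\Lp^2$. Doob's inequality extends it to $\Lp^1$.
\end{proof}

\subsection{On the role of the conditions}\label{sec:nature}

We start with \ref{C1}, which often reduces to the separate convergence of filtrations and clocks.

\begin{proposition}\label{auto}
Assume \ref{F1} and the weak convergence of the filtrations. Then \ref{C1} holds in each of the following cases.
\begin{enumerate}
\item $C^k\to C^\infty$ in $(\J,\P)$, and either $C^\infty$ is continuous or $\G^\infty$ is quasi-left-continuous.
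\item Condition \ref{C2} holds, $C^k_t\to C^\infty_t$ in probability for $t\in\T$, and $C^k=\Tr\langle\oX^k\rangle+D^k$, where $D^k$ converges locally uniformly in probability to a continuous process $D^\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), the predictable process $C^\infty$ has no jump in common with any $\G^\infty$-martingale, and Lemma \ref{joint} applies.

In case (ii), note that weak convergence of the filtrations is Condition \ref{C1} for the clock $0$. We use Lemmata \ref{rules} and \ref{square} with that clock; their proofs do not involve the domination in \ref{F1}. Stop $\oX^k$ at $T\in\T$. Then $(\Tr[\oX^k])$ is synchronous. The variables $\Tr[\oX^k]_T$ and $\Tr\langle\oX^k\rangle_T=C^k_T-D^k_T$ converge in probability, and hence in $\Lp^1$ by Lemma \ref{ui}. So the martingales $\Tr[\oX^k]-\Tr\langle\oX^k\rangle$ are synchronous. By subtraction, so are $\Tr\langle\oX^k\rangle$ and $C^k_{\cdot\wedge T}$. Thus $C^k_{\cdot\wedge T}$ converges jointly with $\E[\eta|\cG^k_\cdot]$, and $T$ is arbitrarily large.
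\end{proof}

Under a mild bound, \ref{C6} need only be checked at fixed times.

\begin{proposition}\label{fixed}
Assume \ref{C1}. Suppose that for all $(y,y',z,u)$ and $T\in\T$, $F^k_T\to F^\infty_T$ in probability and the variables $\zeta^k=\int_0^T|f^k(s,y,y',z,u)|^2\ud C^k_s$, $k\in\oN$, are bounded in probability. Then \ref{C6} holds.
\end{proposition}

\begin{proof}
Stop $C^k$ and $F^k$ at $T$, and take a timing along which $(C^k)$ converges. Given $\eps>0$, choose a fine partition $0=t_0<\dots<t_r=T$ with $t_1,\dots,t_r\in\T$. With probability at least $1-\eps$, each $(t_i,t_{i+1}]$ then contains a point $s_i$ with $C^\infty_{s_i-}-C^\infty_{t_i}\le\eps$ and $C^\infty_{t_{i+1}}-C^\infty_{s_i}\le\eps$. We have $|F^k_t-F^k_s|^2\le\zeta^k|C^k_t-C^k_s|$. On the above event, $F^k\circ\lambda_k$ is therefore within $(\zeta^k(\eps+o_\P(1)))^{1/2}$ of $F^k_{t_i}$ on $[t_i,s_i)$, of $F^k_{t_{i+1}}$ on $[s_i,t_{i+1}]$, and of $F^k_T$ after $T$. The same holds for $k=\infty$. Hence $(F^k)$ converges along the timing.
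\end{proof}

\begin{proposition}
The hypotheses \textup{(S1)--(S10)} of \cite[Theorem 3.1]{PPS23} imply those of Theorem \ref{main}, including the one for \eqref{conv4}, after finitely many indices are discarded.
\end{proposition}

\begin{proof}
The jumps of $A^k$ tend uniformly to $0$, which gives \ref{F3}. Since $A^k_\infty\le\overline A$, the weights are bounded, and \ref{F4} and \ref{C4} follow from (S5) and (S6). Proposition \ref{auto}(i) gives \ref{C1}. Then \ref{C2} follows from the convergence of $\oX^k_\infty$ in $\Lp^2$. Condition \ref{C3} is void and $N^\infty=0$. Condition \ref{C5} holds because the horizons are bounded in probability.

For \ref{C6}, hypothesis (S8) provides countably many pairs $(Z,U)$ of deterministic continuous functions with compact support. For almost every $\omega$ they are dense in the $\Lp^2$ spaces of $\langle X^{\infty,\circ}\rangle(\omega)$ and $\nu^\infty(\omega)$. For each of them the paths $f^k(\cdot,y,Z,U)$ converge in $\J$. As $C^\infty$ is continuous, their primitives converge locally uniformly in probability. Replacing $(Z,U)$ by a constant $(z,u)$ changes the primitive on $[0,T]$ by at most $(\overline A\rho^k)^{1/2}$, where
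\[
\rho^k=\int_0^T\Tr\big[(z-Z)\,\ud\langle X^{k,\circ}\rangle\,(z-Z)^\top\big]+|u-U|^2*\nu^k_T .
\]
By Proposition \ref{comp}, $\langle X^{k,\circ}\rangle$ and $v*\nu^k$, for $v\in C_c(\R^n\setminus\{0\})$, converge locally uniformly in probability. Hence $\rho^k\to\rho^\infty$ in probability. By density, for each $\eps>0$ there are finitely many pairs such that, with probability at least $1-\eps$, one of them has $\rho^\infty\le\eps$. So $F^k\to F^\infty$ locally uniformly in probability.
\end{proof}

The second half of \ref{C5} cannot be omitted. Take trivial filtrations, $C^k_t=t$, $\xi^k=0$, $f^k=\one_{[k,k+1]}$, $f^\infty=0$ and $(\alpha^k_t)^2=f^k(t)+\e^{-t}$. All the other conditions hold, but $Y^k_0=1$ and $Y^\infty_0=0$. We do not claim that the first half of \ref{C5} is necessary.

The range $\Phi<1$ is optimal, as is known from \cite{CFJ,PR}: with $C=\one_{[1,\infty)}$, $f=y$ and $\xi=1$, the equation reads $Y_0=1+Y_0$. For predictable generators, however, only the dependence on $y$ needs to be restricted, as in the existence results of \cite{CE,Ba}.

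\begin{remark}
Suppose that $f^k$ does not depend on $y'$ and is predictable at predictable arguments. Suppose also that $(\alpha^k)^4$ in \ref{F2} can be replaced by a predictable $r^k\le(\alpha^k)^4$ with $\sqrt{r^k}\Delta C^k\le\kappa<1$. Then Theorem \ref{main} holds for \emph{any} finite $\Phi$, provided that \ref{F4} holds with $\Gamma^k=\mathcal E(\gamma A^k)$ and $\gamma$ large in terms of $\kappa$ and $\Phi$.

To see this, take $w=\Gamma$ and restrict $\mathbb H^k$ to predictable processes. For large $\gamma$, \eqref{tails} holds with $\e^{\Phi-R}$ in place of $\e^{1-R}$. The process $\widetilde Y=Y_--g\Delta A$ is predictable and $Y=\widetilde Y+\Delta M$. Integrating $\ud(\Gamma|Y|^2)=\Gamma_-(\ud|Y|^2+\gamma|Y|^2\ud A)$ as in the proof of \eqref{est}, and using $2\widetilde Y\cdot g\le\frac\gamma2|\widetilde Y|^2+\frac2\gamma|g|^2$, we get
\[
\E\int_0^\infty\Gamma\,\ud\Tr\langle M\rangle+\frac\gamma2\,\E\int_0^\infty\Gamma_-|\widetilde Y|^2\ud A\le\E[\Gamma_\infty|\xi|^2]+\frac2\gamma\|g\|^2 .
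\]
Now $\sqrt r\,\alpha^{-2}|Y_-|\le|\widetilde Y|+\kappa|g|$ and $\Gamma\le(1+\gamma\Phi)\Gamma_-$. So Proposition \ref{apriori} holds with $q=(\kappa+2\sqrt{1+\gamma\Phi}/\gamma)^2+2/\gamma$, which is less than $1$ for large $\gamma$. The rest of the proof is unchanged.
\end{remark}

\section{Examples and applications}\label{sec:ex}

The first two examples satisfy \ref{C1}--\ref{C3} and lie outside the scope of \cite{PPS23}. The last two show what goes wrong without the structural conditions.

\subsection{Independent increments with fixed times of discontinuity}

Let $\oX^k$ be martingales with independent increments which satisfy \ref{F1} in their natural filtrations. Suppose that $X^{\infty,\circ}$ is continuous, that $\oX^k\to\oX^\infty$ in $(\J,\P)$, and that \ref{C2} holds. Take $C^k_t=\E|\oX^k_t|^2+D^k_t$, where $D^k_t=\lfloor kt\rfloor/k$ and $D^\infty_t=t$. The filtrations converge weakly by \cite[Proposition 2]{CMS}, so Proposition \ref{auto}(ii) gives \ref{C1}. Condition \ref{C3} is void by \cite[Theorem III.4.34]{JS}. Theorem \ref{main} thus applies to all $(\xi^k,f^k)$ satisfying \ref{F2}--\ref{F4} and \ref{C4}--\ref{C6}. This covers random walk approximations, on an infinite horizon, of a L\'evy martingale to which independent shocks are added at scheduled dates.

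\subsection{Filtrations with independent extra noise}

Let $\G^k$ be generated by two independent filtrations $\mathbb F^k$ and $\mathbb K^k$, with $\oX^k$ adapted to $\mathbb F^k$. Suppose that $\oX^\infty$ has the predictable representation property in $\mathbb F^\infty$. Suppose also that $\E[\eta|\mathcal F^k_\infty]\to\eta$ in $\Lp^2$ for $\eta\in\Lp^2(\mathcal F^\infty_\infty)$, and likewise for $\mathbb K^k$. Then \ref{C1} implies \ref{C3}, although $N^\infty$ need not vanish.

We may take $\ell=1$. For bounded $\eta\in\Lp^2(\mathcal F^\infty_\infty)$ and $\zeta\in\Lp^2(\mathcal K^\infty_\infty)$, let $S^k=\E[\eta|\mathcal F^k_\cdot]$ and $R^k=\E[\zeta|\mathcal K^k_\cdot]$. These are synchronous sequences of $\G^k$-martingales. Put
\[
P^k=S^kR^k-S^k_0R^k_0-R^k_-\cdot S^k .
\]
This is the limit of the Riemann sums $\sum_iS^k_{t_{i+1}}(R^k_{t_{i+1}}-R^k_{t_i})$, so it is a martingale in the filtration $(\mathcal F^k_\infty\vee\mathcal K^k_t)_t$. Its product with any square-integrable $\mathbb F^k$-martingale is therefore a $\G^k$-martingale, and $P^k\in\cH^{k,\perp}$. By the theorem of Kurtz and Protter quoted in Appendix \ref{app} and a uniform bound in $\Lp^4$, $P^k_\infty\to P^\infty_\infty$ in $\Lp^2$. Since $R^\infty_-\cdot S^\infty\in\cH^{\infty,\circ}\oplus\cH^{\infty,\natural}$, the martingale $P^\infty$ is the projection of $\eta\zeta$ on $\cH^{\infty,\perp}$. Such projections span a dense subspace, and \ref{C3} follows.

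\subsection{The representation property cannot simply be dropped}\label{ex:prp}

Let $B^1,B^2$ be independent Brownian motions and $I_k=\bigcup_{j<k}[\frac{2j}{2k},\frac{2j+1}{2k})$. Define
\[
\phi^1_k(t)=|I_k\cap[0,t]|,\qquad\phi^2_k(t)=t\wedge1-\phi^1_k(t),\qquad\phi^1_\infty(t)=\phi^2_\infty(t)=\tfrac12(t\wedge1).
\]
Let $W^{k,i}=B^i\circ\phi^i_k$, and let $\G^k$ be generated by $(W^{k,1},W^{k,2})$. Take
\[
X^{k,\circ}=W^{k,1}+W^{k,2},\quad X^{k,\natural}=0,\quad C^k_t=t\wedge1,\quad\xi^k=B^1_{1/2}-B^2_{1/2},\quad f^k=|z| .
\]
Each $X^{k,\circ}$, $k\in\oN$, is a standard Brownian motion on $[0,1]$, and $X^{k,\circ}_1$ does not depend on $k$. The filtrations converge weakly. Indeed, for a product of bounded functionals of $B^1$ and of $B^2$ on $[0,\frac12]$, the conditional expectation is a product of two continuous martingales evaluated at $\phi^1_k$ and $\phi^2_k$, and such products span a dense subspace. All the conditions of Theorem \ref{main} other than \ref{C3} hold.

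For finite $k$ we have $Z^k=\one_{I_k}-\one_{I_k^c}$ and $N^k=0$, so that $Y^k_0=1$. In the limit, $W^{\infty,1}-W^{\infty,2}$ is orthogonal to $X^{\infty,\circ}$. Hence $Z^\infty=0$ and $Y^\infty_0=0$.

Theorem \ref{main} also identifies the correct limit. For finite $k$, the equation is unchanged if we use the driver $(W^{k,1},W^{k,2})$ and the generator $|z_1|\one_{I_k}+|z_2|\one_{I_k^c}$. Now \ref{C3} is void, and \ref{C6} holds with $f^\infty=\frac12(|z_1|+|z_2|)$, although the paths of the generators do not converge. For every square-integrable terminal condition, $Y^k$ therefore converges to the solution of the BSDE with this averaged generator.

\subsection{Two counterexamples with predictable jumps}\label{ex:jumps}

Let $\chi$ be a fair random sign. In both examples $\oX^k=0$, $\xi^k=\chi$, and $\G^k$ is generated by $\chi\one_{[T_k,\infty)}$, where $T_k\to T_\infty=1$. The filtrations then converge weakly.

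First take $T_k=1-1/k$ for $k\ge2$, $C^k=\one_{[1,\infty)}$ and $f^k=|y|/2$. Only \ref{C1} fails. For finite $k$ the equation gives $Y^k_{1-}=\chi+|Y^k_{1-}|/2$. So $Y^k_{1-}$ equals $2$ or $-2/3$, and $Y^k_0=2/3$. In the limit $Y^\infty_{1-}=|Y^\infty_{1-}|/2$, so $Y^\infty_0=0$. Without joint convergence, even the initial values may fail to converge.

Next take $T_k=1+E/k$, where $E$ is a unit exponential variable independent of $\chi$, and let $C^k=0$ and $f^k=0$. Conditions \ref{C1}--\ref{C6} hold and $N^k=\chi\one_{[T_k,\infty)}$. But $\langle N^k\rangle_\infty=E$ for finite $k$, while $\langle N^\infty\rangle_\infty=1$. So \eqref{conv4} needs its extra hypothesis. That compensators can behave in this way without quasi-left-continuity is known; see \cite{Me}.

\appendix
\section{Auxiliary results}\label{app}

\subsection{The Skorokhod space}

The first lemma is standard; compare \cite{CMS}. By passing to subsequences, it also applies to convergence in probability.

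\begin{lemma}\label{joint}
Let $x^{k,i}\to x^i$ in $\J$ for $i=1,\dots,d$. Suppose that for each $i\ne j$, one of the following holds: $x^i$ and $x^j$ have no common jump; the pair $(x^{k,i},x^{k,j})$ converges in $\J$; the sum $x^{k,i}+x^{k,j}$ converges to $x^i+x^j$ in $\J$; or the difference converges to $x^i-x^j$ in $\J$. Then the vector $x^k$ converges to $x$ in $\J$.
\end{lemma}

\begin{proof}
Let $\Delta x^i_t\neq0$. By \cite[Proposition VI.2.1]{JS} there is $t^i_k\to t$ with $\Delta x^{k,i}(t^i_k)\to\Delta x^i_t$, and the jumps of $x^{k,i}$ at any other times tending to $t$ tend to $0$. Suppose that also $\Delta x^j_t\ne0$ and that $t^i_k\ne t^j_k$ infinitely often. Then the pair, the sum and the difference each have two non-vanishing jumps at distinct times tending to $t$, which excludes their convergence in $\J$. So the times $t^i_k$ eventually coincide, and \cite[Proposition VI.2.2]{JS} applies.
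\end{proof}

\begin{proof}[Proof of Lemma \ref{rules}]
Let $\mathcal Q=\{\eta_1,\eta_2,\dots\}$ and $S^{k,j}=\E[\eta_j|\cG^k_\cdot]$. Condition \ref{C1} applies to each $\eta_j$ and to each $\eta_i+\eta_j$. By Lemma \ref{joint}, $(\oC^k,S^{k,1},\dots,S^{k,r})$ converges in $(\J,\P)$ for every $r$. If $S^{\infty,j}$ is a.s.\ continuous at $T$, then $S^{k,j}_T\to S^{\infty,j}_T$ in $\Lp^1$, and Doob's inequality gives
\[
\limsup_k\P\Big[\sup_{t\ge T}|S^{k,j}_t-S^{k,j}_T|>\eps\Big]\le\eps^{-1}\E|\eta_j-S^{\infty,j}_T|\xrightarrow[T\to\infty]{}0 .
\]
Also $1-\oC^k_T\le\e^{-T}$. The convergence therefore holds in $(\oJ,\P)$. Let $r=r_k$ tend to infinity so slowly that the $\delta$-distance between the vectors for $k$ and for $\infty$ still tends to $0$ in probability. The map $(x,y,\lambda)\mapsto|\lambda|+\|x\circ\lambda-y\|_\infty$ is Borel, so measurable selection gives a random $\lambda_k$ which attains this distance up to $1/k$. This is a $\mathcal Q$-timing.

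Enlarging $\mathcal Q$ shrinks the set of $\mathcal Q$-timings. So countably many synchronous sequences can be handled with one set $\mathcal Q$. Along a fixed timing, and after passing to almost surely convergent subsequences, (i)--(iv) are elementary properties of uniform convergence. For the stopped process in (i), write $W^k_{\lambda_k(s)\wedge t}=(W^k\circ\lambda_k)(s\wedge\lambda_k^{-1}(t))$ and use continuity at $t$. For (ii), $\|\E[\eta^k-\eta^\infty|\cG^k_\cdot]\|_\infty\to0$ in probability by Doob's inequality. For (iii), the jumps of $W^k\circ\lambda_k$ converge uniformly, and only finitely many of them contribute to the sum.

For (v), take a timing along which $W$ converges, pass to a subsequence along which the convergences hold almost surely, and fix $\omega$. Choose $\lambda'_k$ with $|\lambda_k'|\to0$ and $(W^k,V^k)\circ\lambda'_k\to(W^\infty,V^\infty)$ uniformly. Put $\rho_k=(\lambda_k')^{-1}\circ\lambda_k$. Then $|\rho_k|\to0$ and $W^\infty\circ\rho_k\to W^\infty$ uniformly. So each jump time of $W^\infty$, and in particular each jump time of $V^\infty$, is eventually fixed by $\rho_k$. Write $V^\infty$ as the sum of its finitely many jumps larger than $\eps$ and a remainder. The first part is eventually invariant under $\rho_k$. The remainder has jumps at most $\eps$, so it changes by at most $\eps+o(1)$. Hence $V^\infty\circ\rho_k\to V^\infty$ uniformly, and so $V^k\circ\lambda_k\to V^\infty$ uniformly.
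\end{proof}

\subsection{Two lemmata on martingales}

\begin{lemma}\label{ui}
Let $S^k$ be $\G^k$-martingales, closed by $S^k_\infty$, such that $(|S^k_\infty|^2)$ is UI. Then $(\|S^k\|^2_\infty)$, $(\Tr[S^k]_\infty)$ and $(\Tr\langle S^k\rangle_\infty)$ are UI.
\end{lemma}

\begin{proof}
Split $S^k$ into the martingales generated by $S^k_\infty\one_{\{|S^k_\infty|\le R\}}$ and by the remainder. For the first, the three quantities are bounded in $\Lp^2$ uniformly in $k$, by the Burkholder--Davis--Gundy inequality and \eqref{energy}. For the second, they tend to $0$ in $\Lp^1$ uniformly in $k$ as $R\to\infty$.
\end{proof}

We use the following case of Kurtz and Protter \cite[Theorem 2.2]{KP}. Let $W^k=S^k+V^k$, where $S^k$ is a $\G^k$-martingale, $V^k$ is adapted, and $\sup_k\E[\Tr[S^k]_\infty+\Var(V^k)_\infty]<\infty$. Let $H^k$ be adapted and c\`adl\`ag. If $(H^k,W^k)\to(H^\infty,W^\infty)$ in $(\J,\P)$, then $(H^k,W^k,H^k_-\cdot W^k)\to(H^\infty,W^\infty,H^\infty_-\cdot W^\infty)$ in $(\J,\P)$. The same holds for $\oJ$: map $[0,\infty]$ onto $[0,1]$ and extend all processes as constants after time $1$.

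\begin{lemma}\label{square}
Assume \ref{C1}. Let $W^k=S^k+V^k$, where the $S^k$ are square-integrable martingales with $S^k_\infty\to S^\infty_\infty$ in $\Lp^2$, and the $V^k$ are adapted and synchronous with $(\Var(V^k)^2_\infty)$ UI. Then $([W^k])$ is synchronous and $(\Tr[W^k]_\infty)$ is UI.
\end{lemma}

\begin{proof}
The sequence $W$ is synchronous. By the theorem just quoted and integration by parts, $(W^k,[W^k])$ converges in $(\oJ,\P)$. The process $[W^\infty]$ jumps only when $W^\infty$ does, so Lemma \ref{rules}(v) applies. Finally, $\Tr[W^k]_\infty\le2\Tr[S^k]_\infty+2\Var(V^k)_\infty^2$, and we use Lemma \ref{ui}.
\end{proof}

\end{document}
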